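\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=0.94in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\var}{\varepsilon}

\title[A short proof of the hydrodynamic limit of zero-range processes]
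{A short proof of the quantitative hydrodynamic limit of zero-range processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the quantitative hydrodynamic limit of Marahrens,
Menegaki and Mouhot for the centred Zero-Range Process. It works in every
dimension and uniformly in time. When the jumps have a third moment, the rate is
$N^{-1/2}$ in Monge-Kantorovich distance and $N^{-1}$ in relative entropy per
site. An integration by parts at one site and a summation by parts along lattice
lines replace the spectral gap, the equivalence of ensembles and the random walk
estimates. The original statement needs two corrections, on the initial error in
the entropy bound and on the moments of the jumps; counterexamples show that
both are necessary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the Zero-Range Process (ZRP), particles hop on a lattice at a rate that
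depends only on the occupation of the site they leave. When the jumps are
centred, the particle density on a torus of side $N$, observed at times of order
$N^2$, follows a nonlinear diffusion equation. We are interested in the distance
between the law of the process and the product measure built on the solution of
this equation. We first reduce the question to four properties, and then check
them for the ZRP.

\subsection{State of the art}

The qualitative theory goes back to~\cite{GPV88,Yau91}; see~\cite{KL99,Set26}
for accounts. Jara and Menezes~\cite{JM18} obtained sharp entropy bounds for a
weakly asymmetric exclusion process. Their argument exploits the structure of
exclusion, and the difficulty of adapting it to multiple occupancy is pointed
out in~\cite{EFHPS,LS26}. For the ZRP with added births and deaths,
\cite{EFHPS} makes Yau's method quantitative by means of mesoscopic boxes and a
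spectral gap. For speed-change exclusion, the recent work~\cite{LS26} uses a
multiscale scheme, a logarithmic Sobolev inequality and the equivalence of
ensembles.

The result we reprove is~\cite[Theorem~3.1]{MMM24}, of which a time-averaged
one-dimensional version was announced in~\cite{MM22}. It gives, uniformly in
time, the rate $N^{-1/6+0}$ for $d=1$ and $(\ln N)^{-1/8+0}$ for $d=2$, in a
Monge-Kantorovich distance and in relative entropy. Its proof cuts the torus
into boxes of intermediate size and freezes the density in each box. It then
combines the spectral gap of~\cite{LSV96}, a local limit theorem, and the
recurrence of a random walk, which restricts the dimension.

None of these ingredients appears below. The main observation is that a bounded
one-site kernel turns the whole consistency error into a sum of terms
\[
  (\text{bounded, almost centred function of }\eta_x)\times
  (\text{effect of adding a particle at }x).
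\]
The entropy dissipation measures precisely how the second factor varies with
$x$. So it suffices to sum by parts along the closed lines of the torus parallel
to one allowed jump, and each line costs $\cO(1)$. This one-dimensional
computation is the same for every $d$, and needs neither reversibility nor
irreducibility. The only non-elementary input is classical parabolic regularity,
used as in~\cite{MMM24} to make the constants independent of time.

We obtain the Monge-Kantorovich estimate of~\cite{MMM24} with a better rate,
under a moment condition on the jumps that is implicit there. The entropy
estimate of~\cite{MMM24} omits a term in the initial error, and is false as
printed for every nonlinear jump rate. We prove its two natural corrections.
Remark~\ref{rem:compare} gives the exact comparison.

\subsection{Origin of the tools}

The entropy balance is Yau's~\cite{Yau91}. From~\cite{JM18} we take the strategy
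of keeping the dissipation relative to the local Gibbs measure and spending it
to reach a product of two averages; see also~\cite{GJS} for replacements without
a spectral gap. The kernel of Lemma~\ref{lem:ibp} is the discrete Stein kernel,
see~\cite{CP89}. Passing from entropy to transport distance is due to
Marton~\cite{Mar86}, and we use the dual argument of~\cite{BG99}. The coupling
is classical~\cite{Lig85,Rez91}. Three ideas come from~\cite{MMM24}: using this
coupling to handle general initial laws, using the relaxation of the limit
equation to get uniformity in time, and bounding the entropy by the transport
distance. Our contribution is to combine the Stein kernel with the summation
along lines, in Section~\ref{sec:consistency}.

\section{The general method}

\subsection{Set up and notation}

Let $\T^d_N:=(\Z/N\Z)^d$ and $\sX_N:=\N^{\T^d_N}$, where $\N=\{0,1,\dots\}$. We
write $|\eta|:=\sum_x|\eta_x|$, and $P_1(\sX_N)$ for the probability measures
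under which $|\eta|$ is integrable. As in~\cite{MMM24}, the Lipschitz seminorm,
the Monge-Kantorovich distance and the relative entropy are normalised by the
volume:
\begin{gather*}
  [\Phi]_{\Lip}:=\sup_{\eta\ne\zeta}
  \frac{|\Phi(\eta)-\Phi(\zeta)|}{N^{-d}|\eta-\zeta|},\qquad
  \|\mu-\nu\|_{\Lip^*}:=\sup_{[\Phi]_{\Lip}\le1}\big(\E_\mu\Phi-\E_\nu\Phi\big),\\
  H^N(\mu|\nu):=N^{-d}\,\E_\mu\ln\frac{{\rm d}\mu}{{\rm d}\nu}.
\end{gather*}
Jensen's inequality gives the usual entropy inequality
\begin{equation}\label{eq:entropy-ineq}
  \E_\mu F\le N^dH^N(\mu|\nu)+\ln\E_\nu e^F .
\end{equation}

Let $\cL_N$ be a Markov generator on $\sX_N$ that conserves $|\eta|$, and let
$\mu_t$ be the law at time $t$ of the process started from
$\mu_0\in P_1(\sX_N)$. We compare it with a continuous curve
$(\vartheta_t)_{t\in[0,T]}$ of probability measures with full support and
bounded first moments, through
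\begin{equation}\label{eq:WH}
  \sW(t):=\|\mu_t-\vartheta_t\|_{\Lip^*},\qquad \sH(t):=H^N(\mu_t|\vartheta_t).
\end{equation}

\subsection{Abstract assumptions}

The assumptions involve a constant $C_0$, an error $\var\in(0,1]$, and a
continuous function $\sR\ge0$ on $[0,T]$ that will measure the variations of the
macroscopic profile.

\medskip\noindent
\textbf{(H1) Microscopic stability.} For all $\Phi$ and $t\ge0$,
$[e^{t\cL_N}\Phi]_{\Lip}\le[\Phi]_{\Lip}$.

\medskip\noindent
\textbf{(H2) Macroscopic stability.} $\int_0^T\sR(t)\dd t\le C_0$.

\medskip\noindent
\textbf{(H3) Concentration.} If $[\Phi]_{\Lip}\le1$ and
$\E_{\vartheta_t}\Phi=0$, then
$\ln\E_{\vartheta_t}e^{\var N^d\Phi}\le C_0N^d\var^2$.

\medskip\noindent
\textbf{(H4) Entropic consistency.} For every $\mu_0\in P_1(\sX_N)$ with
$\sH(0)<\infty$ and every $t\in[0,T]$,
\[
  \sH(t)\le\sH(0)+C_0\int_0^t\sR(s)\min\big\{\sW(s),\,\sH(s)+\var^2\big\}\dd s.
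\]

\subsection{The abstract result}

\begin{theorem}\label{thm:abstract}
Under {\bf (H1)--(H4)} there is $C$, depending only on $C_0$, such that for all
$\mu_0\in P_1(\sX_N)$ and $t\in[0,T]$,
\[
  \sH(t)\le C\sH(0)+C\var^2,\qquad
  \sW(t)\le\sW(0)+C\var,\qquad
  \sH(t)\le\sH(0)+C\sW(0)+C\var.
\]
\end{theorem}

\begin{proof}
For the entropy bounds we may assume $\sH(0)<\infty$. The function $\sW$ is
bounded in terms of first moments, so $\sH$ is bounded by {\bf (H4)}.
Gr\"onwall's lemma and {\bf (H2)} then give
$\sH(t)+\var^2\le e^{C_0^2}(\sH(0)+\var^2)$, which is the first bound.

Let $\bar\mu_t$ be the law of the process started from $\vartheta_0$. By
\eqref{eq:entropy-ineq}, {\bf (H3)} and the first bound,
\[
  \|\bar\mu_t-\vartheta_t\|_{\Lip^*}
  \le\var^{-1}H^N(\bar\mu_t|\vartheta_t)+C_0\var\le C\var .
\]
Since $\|\mu_t-\bar\mu_t\|_{\Lip^*}\le\sW(0)$ by {\bf (H1)}, the second bound
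follows. Inserting it into {\bf (H4)} gives the third.
\end{proof}

\section{The Zero-Range Process}

Let $p$ be a probability on $\Z^d$ with $p(0)=0$, mean zero and finite second
moment. As in~\cite{MMM24}, the jump rate $g:\N\to\R_+$ is non-decreasing and
Lipschitz, $g(0)=0<g(1)$, and $\inf_k[g(k+n_0)-g(k)]>0$ for some $n_0$. If $L$
is its Lipschitz constant, it follows that
\begin{equation}\label{eq:linear}
  c_0k\le g(k)\le Lk\qquad\text{for some }c_0>0.
\end{equation}
Let $\mathbf e_x$ be the configuration with a single particle, at $x$. The
diffusively rescaled generator is
\[
  \cL_NF(\eta):=N^2\sum_{x\in\T^d_N}\sum_{z\in\Z^d}p(z)\,g(\eta_x)
  \big[F(\eta-\mathbf e_x+\mathbf e_{x+z})-F(\eta)\big].
\]
For $\lambda>0$ the one-site equilibrium law is
\[
  n_\lambda(k):=\frac{\lambda^k}{g(k)!\,Z(\lambda)},\qquad
  g(k)!:=g(1)\cdots g(k),\qquad Z(\lambda):=\sum_{k\ge0}\frac{\lambda^k}{g(k)!}.
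\]
By~\eqref{eq:linear}, $Z$ is entire and $n_\lambda$ has all exponential moments.
Its mean $\rho$ and variance $\chi>0$ satisfy
$\lambda\,{\rm d}\rho/{\rm d}\lambda=\chi$ and
$c_0\rho\le\E_{n_\lambda}g=\lambda\le L\rho$. Hence $\lambda=\sigma(\rho)$ for a
smooth increasing bijection $\sigma$ of $(0,\infty)$, with
$\sigma'=\lambda/\chi$. The local Gibbs measure of a profile $f$ on $\T^d$ is
$\vartheta^N_f:=\bigotimes_xn_{\sigma(f(x/N))}$, and the limit equation is
\begin{equation}\label{eq:pde}
  \partial_tf=\mathtt A:\nabla^2\sigma(f),\qquad
  \mathtt A:=\frac12\sum_zp(z)\,z\otimes z.
\end{equation}
The error is measured by
\[
  \var_N:=\min\big\{1,\,N^{-1/2}+\kappa_N\big\},\qquad
  \kappa_N:=\sum_zp(z)|z|^2\min\Big\{1,\frac{|z|}N\Big\}.
\]
It always tends to zero, and $\var_N=\cO(N^{-1/2})$ as soon as $p$ has a moment
of order $5/2$.

\begin{theorem}[Hydrodynamic limit for the centred ZRP]\label{thm:zrp}
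Let $d\ge1$, let $p$ and $g$ be as above, and let $f\in C([0,T],C^3(\T^d))$
solve~\eqref{eq:pde} with $f_0\ge\delta>0$. For every $N\ge1$ and
$\mu_0^N\in P_1(\sX_N)$, the law $\mu^N_t$ of the process satisfies
\begin{align}
  \label{eq:main-W}
  \sup_{t\in[0,T]}\big\|\mu^N_t-\vartheta^N_{f_t}\big\|_{\Lip^*}
  &\le\big\|\mu^N_0-\vartheta^N_{f_0}\big\|_{\Lip^*}+C\var_N,\\
  \label{eq:main-HW}
  \sup_{t\in[0,T]}H^N\big(\mu^N_t|\vartheta^N_{f_t}\big)
  &\le H^N\big(\mu^N_0|\vartheta^N_{f_0}\big)
  +C\big\|\mu^N_0-\vartheta^N_{f_0}\big\|_{\Lip^*}+C\var_N,\\
  \label{eq:main-H}
  \sup_{t\in[0,T]}H^N\big(\mu^N_t|\vartheta^N_{f_t}\big)
  &\le C\,H^N\big(\mu^N_0|\vartheta^N_{f_0}\big)+C\var_N^2.
\end{align}
The constant $C$ depends only on $d$, $p$, $g$, $\delta$ and
$\sup_{t\le\min\{1,T\}}\|f_t\|_{C^3}$. In particular it does not grow with $T$.
\end{theorem}

\begin{remark}[Comparison with the original statement]\label{rem:compare}
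Let $r_N:=N^{-1/6+\var_0}$ if $d=1$ and $r_N:=(\ln N)^{-1/8+\var_0}$ if $d=2$,
where $\var_0>0$. In the notation~\eqref{eq:WH}, Theorem~3.1 of~\cite{MMM24}
states that $\sW(t)\le\sW(0)+Cr_N$ and $\sH(t)\le\sH(0)+Cr_N$.

(a) Only a second moment of $p$ is mentioned there, but the Taylor expansion in
Step~1 of the consistency proof uses a third. With a third moment,
$\var_N\ll r_N$, and \eqref{eq:main-W} improves the first estimate. With a
second moment alone no universal rate exists (Proposition~\ref{prop:moment}).

(b) The second estimate fails for general initial laws whenever $g$ is nonlinear
(Proposition~\ref{prop:false}). In the proof of~\cite[Theorem~2.1]{MMM24}, the
term $\sW(0)$ is dropped when the first estimate is used to derive the second.
Restoring it gives the form~\eqref{eq:main-HW}, while~\eqref{eq:main-H} is a
correction involving the entropy alone. When $\var_N=\cO(r_N)$, they give the
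printed estimate as soon as one of $\sW(0)$ and $\sH(0)$ is $\cO(r_N)$.
\end{remark}

By Theorem~\ref{thm:abstract}, it suffices to check {\bf (H1)--(H4)} for
$\vartheta_t:=\vartheta^N_{f_t}$ and $\var:=\var_N$. From now on, $c$ and $C$
are positive constants that depend only on the quantities listed in
Theorem~\ref{thm:zrp}.

\section{Stability and concentration properties}

\subsection{Microscopic stability}

Run two copies $\eta,\zeta$ under the basic coupling: both jump from $x$ to
$x+z$ at rate $N^2p(z)\min\{g(\eta_x),g(\zeta_x)\}$, and the copy with the
larger rate jumps alone at the remaining rate. A joint jump does not change
$\eta-\zeta$. If $\eta$ jumps alone from $x$, then $\eta_x>\zeta_x$ because $g$
is non-decreasing. The departure then lowers $|\eta-\zeta|$ by one, and the
arrival raises it by at most one. The same holds for $\zeta$. So $|\eta-\zeta|$
never increases, which proves {\bf (H1)}.

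\subsection{Macroscopic stability}

We set
\[
  \sR(t):=\|\nabla^2\sigma(f_t)\|_\infty+\|\nabla^3\sigma(f_t)\|_\infty,
\]
with derivatives taken along the linear span of the support of $p$. Suppose
first that this span is $\R^d$, so that $\mathtt A$ is positive definite. We use
the classical theory of $\partial_tf=\nabla\cdot(\sigma'(f)\mathtt A\nabla f)$
on a flat torus (maximum principle, De Giorgi-Nash and Schauder estimates,
\cite[Chapters~III--V]{LSU68}), in the following form.
\begin{quote}
Smooth positive data give smooth solutions. A positive classical solution stays
in $[\min f_0,\max f_0]$. For each $k$ and all $t\ge1$, $\|f_t\|_{C^k}$ is
bounded in terms of $k$, $\sigma$, $\mathtt A$, the torus and this interval.
\end{quote}
Let $\bar f$ be the conserved average of $f_t$. By Poincar\'e's inequality on the
torus,
$\frac{\rm d}{{\rm d}t}\|f_t-\bar f\|_{L^2}^2\le-c\|f_t-\bar f\|_{L^2}^2$.
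Interpolating with the $C^k$ bounds gives $\sR(t)\le Ce^{-ct}$ for $t\ge1$. For
$t\le1$ the same bound holds by assumption. Thus $\sR\le C$ and {\bf (H2)} holds.

If the span is a proper subspace, it is generated by integer vectors, so its
translates project to congruent closed subtori of $\T^d$. The equation restricts
to a uniformly parabolic equation on each of them, and we apply the same
argument there.

\subsection{Concentration}

At a given time $t$ we write $\E:=\E_{\vartheta_t}$, $f_x:=f_t(x/N)$,
$\lambda_x:=\sigma(f_x)$, and $\chi_x$ for the variance of $n_{\lambda_x}$. By
the maximum principle, $f_x$, $\lambda_x$ and $\chi_x$ lie in $[c,C]$. The next
lemma, applied to $F=N^d\Phi$ and $m=N^d$, gives {\bf (H3)}.

\begin{lemma}\label{lem:conc}
If $F$ depends on $m$ sites and $|F(\eta)-F(\zeta)|\le|\eta-\zeta|$, then
$\E e^{\beta(F-\E F)}\le e^{Cm\beta^2}$ for all $\beta\in[0,1]$.
\end{lemma}

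\begin{proof}
Reveal the sites one at a time. This writes $F-\E F$ as a sum of $m$ martingale
increments $D_x$, with $|D_x|\le\eta_x+f_x$ by independence. Since
$e^y\le1+y+y^2e^{|y|}$, the conditional expectation of $e^{\beta D_x}$ given the
previous sites is at most
$1+\beta^2\E[(\eta_x+f_x)^2e^{\eta_x+f_x}]\le e^{C\beta^2}$.
\end{proof}

\section{Entropic consistency}\label{sec:consistency}

\subsection{Integration by parts for the local Gibbs measure}

We write $F^x(\eta):=F(\eta+\mathbf e_x)$.

\begin{lemma}\label{lem:ibp}
For each site $x$ there is a function $\tau_x$ of $\eta_x$, with $|\tau_x|\le C$
and $\E\tau_x=1$, such that whenever $\E[(1+\eta_x)|F|]<\infty$,
\begin{align}
  \label{eq:ibp1}
  \E\Big[\frac{g(\eta_x)}{\lambda_x}F\Big]&=\E[F^x],\\
  \label{eq:ibp2}
  \E\Big[\frac{\eta_x-f_x}{\chi_x}F\Big]&=\E\big[\tau_x\,(F^x-F)\big].
\end{align}
\end{lemma}

\begin{proof}
Let $n:=n_{\lambda_x}$. The relation $g(k+1)n(k+1)=\lambda_xn(k)$
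gives~\eqref{eq:ibp1}. Define
\[
  \tau_x(k):=\frac{s(k)}{n(k)},\qquad
  s(k):=\sum_{j>k}\frac{j-f_x}{\chi_x}\,n(j).
\]
We have $g(k+1)\cdots g(k+i)\ge c_0(k+i)\,g(i-1)!$ by monotonicity
and~\eqref{eq:linear}. Therefore
\[
  |\tau_x(k)|\le C\sum_{i\ge1}\frac{(k+i)\lambda_x^i}{g(k+1)\cdots g(k+i)}
  \le C\lambda_xZ(\lambda_x)\le C .
\]
Since $s(-1)=0$ and $s(k-1)-s(k)=(k-f_x)n(k)/\chi_x$, a shift of the index $k$
gives~\eqref{eq:ibp2}. Taking $F=\eta_x$ shows that $\E\tau_x=1$.
\end{proof}

\subsection{The error estimate}

\begin{proposition}\label{prop:consistency}
In the setting of Theorem~\ref{thm:zrp}, {\bf (H4)} holds with $\var=\var_N$.
\end{proposition}

The proof has four steps. We compute the error site by site, sum it by parts
along a line, apply concentration to the result, and collect the terms.
Throughout, $h:={\rm d}\mu_t/{\rm d}\vartheta_t$ and $\E_\mu:=\E_{\mu_t}$. Since
$\E[|\eta|h]=\E_{\mu_0}|\eta|<\infty$, Lemma~\ref{lem:ibp} applies to $h$ times
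any bounded function.

\subsection{Step 1. The error at each site}

Set $a_x:=N^2\sum_zp(z)(\lambda_{x-z}-\lambda_x)$ and
$\dot f_x:=\partial_tf_t(x/N)$. The remainder in the second-order Taylor
expansion of $N^2(\lambda_{x-z}-\lambda_x)$ is at most
$C\sR|z|^2\min\{1,|z|/N\}$. As $p$ is centred and $f$ solves~\eqref{eq:pde},
\begin{equation}\label{eq:taylor}
  |\dot f_x|\le C\sR,\qquad |a_x-\dot f_x|\le C\sR\kappa_N\le C\sR\var_N .
\end{equation}
For finitely supported $F$, \eqref{eq:ibp1} gives
$\E[\cL_NF]=\sum_xa_x\E[F^x]$. Moreover $\sum_xa_x=0$ and
$\partial_t\ln\vartheta_t=\sum_x\dot f_x(\eta_x-f_x)/\chi_x$. Hence
\[
  \E\big[\cL_NF-F\,\partial_t\ln\vartheta_t\big]=\E[BF],\qquad
  B:=\sum_x\Big[a_x\Big(\frac{g(\eta_x)}{\lambda_x}-1\Big)
  -\dot f_x\,\frac{\eta_x-f_x}{\chi_x}\Big].
\]
Yau's inequality takes the form
\begin{equation}\label{eq:yau}
  \sH(t)\le\sH(0)+N^{-d}\int_0^t\big(\E_\mu B-\cD(h)\big)\dd s,\qquad
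  \cD(h):=N^2\sum_{x,z}p(z)\lambda_x\,\E\big(\sqrt{h^{x+z}}-\sqrt{h^x}\big)^2,
\end{equation}
with the integrand evaluated at time $s$. To prove it, let
$F:=h\mathbf 1_{\{|\eta|\le K\}}$. On $\{|\eta|\le K\}$ the process is a finite
Markov chain with constant total mass. For $t>0$ the support of $F$ is fixed and
stable under jumps. So
\[
  \frac{\rm d}{{\rm d}t}\E[F\ln F]
  =\E\big[F\cL_N\ln F-F\,\partial_t\ln\vartheta_t\big]\le\E[BF]-\cD(F),
\]
by $u\ln(w/u)\le w-u-(\sqrt w-\sqrt u)^2$ and~\eqref{eq:ibp1}. Integrate in time
and let $K\to\infty$. The entropies converge because $h\ln h\ge-1$, the
dissipation converges monotonically, and the term in $B$ is dominated because $B$
grows at most linearly. This proves~\eqref{eq:yau}.

We use $B$ in two ways. First, $\E B=0$ and $[N^{-d}B]_{\Lip}\le C\sR$
by~\eqref{eq:taylor}, so
\begin{equation}\label{eq:B-W}
  \E_\mu B\le CN^d\,\sR\,\sW .
\end{equation}
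Second, Lemma~\ref{lem:ibp} gives
$\E_\mu B=\sum_x\E[(a_x-\dot f_x\tau_x)(h^x-h)]$. By~\eqref{eq:taylor} and
$\E\tau_x=1$, we can write $a_x-\dot f_x\tau_x=C_1\sR\,\xi_x$, with a constant
$C_1$ and a function $\xi_x$ of $\eta_x$, so that
\begin{equation}\label{eq:B-xi}
  \E_\mu B=C_1\sR\sum_x\E\big[\xi_x(h^x-h)\big],\qquad
  |\xi_x|\le1,\qquad|\E\xi_x|\le\var_N .
\end{equation}

\subsection{Step 2. Summation by parts along a line}

Fix $v\in\Z^d$ with $p(v)>0$, and a constant $\alpha>0$ so small that
\begin{equation}\label{eq:alpha}
  \alpha C_1\sR\le p(v)\lambda_x\qquad\text{for all }t\text{ and }x.
\end{equation}
A \emph{line} is a coset of the subgroup of $\T^d_N$ generated by $v$. The lines
partition the torus. Each has $m=N/\gcd(N,v_1,\dots,v_d)$ sites, so
$cN\le m\le N$. On a line $\{x_j=x_0+jv:1\le j\le m\}$, put $h_j:=h^{x_j}$,
$\bar h:=m^{-1}\sum_jh_j$, and
\[
  S_j:=\sum_{i=1}^j\xi_{x_i},\qquad M:=1+\max_{j\le m}|S_j|,\qquad
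  G:=\sum_{j=1}^m\Big(\frac{g(\eta_{x_j})}{\lambda_{x_j}}-1\Big),\qquad
  V:=M+|G|.
\]
Summation by parts gives, for every configuration,
\[
  \sum_{j=1}^m\xi_{x_j}(h_j-h)
  =S_m(\bar h-h)+\sum_{j=1}^{m-1}\Big(S_j-\frac jmS_m\Big)(h_j-h_{j+1}).
\]
By Young's inequality, the $j$-th term of the last sum is at most
\[
  2M|h_j-h_{j+1}|\le\alpha m^2\big(\sqrt{h_{j+1}}-\sqrt{h_j}\big)^2
  +\frac{2M^2}{\alpha m^2}(h_j+h_{j+1}).
\]
Therefore, with $Y:=S_m+4M^2/(\alpha m)$,
\begin{equation}\label{eq:line}
  \sum_{j=1}^m\xi_{x_j}(h_j-h)
  \le\alpha N^2\sum_{j=1}^{m-1}\big(\sqrt{h_{j+1}}-\sqrt{h_j}\big)^2
  +Y\bar h-S_mh .
\end{equation}

We have $1\le M\le2m$, and adding a particle changes $S_m$ and $M$ by at most
$2$. Hence $|Y|\le CM$, and $Y\le Y^{x_j}+C_2$ with $C_2:=2+32/\alpha$.
By~\eqref{eq:ibp1},
\[
  \E[Yh_j]\le\E\big[\big((Y+C_2)h\big)^{x_j}\big]
  =\E_\mu\Big[(Y+C_2)\frac{g(\eta_{x_j})}{\lambda_{x_j}}\Big].
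\]
Average over $j$ and subtract $\E[S_mh]=\E_\mu S_m$. The term $S_m$ cancels, and
\begin{equation}\label{eq:line2}
  \E\big[Y\bar h-S_mh\big]
  \le\E_\mu\Big[C_2+\frac{4M^2}{\alpha m}+(Y+C_2)\frac Gm\Big]
  \le C\,\E_\mu\Big[1+\frac{MV}m\Big]\le C\,\E_\mu\big[1+\psi(V)\big].
\end{equation}
Here $\psi(y):=\min\{y^2/m,\,y\}$, and the last inequality uses
$M\le\min\{V,2m\}$.

\subsection{Step 3. Concentration on the lines}

Under $\vartheta_t$ the sites are independent and $G$ is centred. Doob's $L^2$
inequality for $S_j-\E S_j$, together with~\eqref{eq:B-xi}, gives
\[
  \E V\le m\var_N+C\sqrt m\le Cm\var_N .
\]
Let $U:=(V-\E V)_+$. As $\psi$ is increasing and $\psi(2y)\le4\psi(y)$, we get
$\psi(V)\le Cm\var_N^2+4\psi(U)$.

The function $V$ depends on $m$ sites, and
$|V(\eta)-V(\zeta)|\le C|\eta-\zeta|$. Apply Lemma~\ref{lem:conc} to $V/C$, with
$\beta$ a small constant times $\min\{y/m,1\}$. Markov's inequality gives
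$\vartheta_t(U>y)\le e^{-2c_1\psi(y)}$ for all $y>0$ and some constant $c_1>0$.
Consequently $\E e^{c_1\psi(U)}\le2$.

The variables $U$ of the $N^d/m$ lines are independent under $\vartheta_t$.
So~\eqref{eq:entropy-ineq} gives
\[
  c_1\sum_{\text{lines}}\E_\mu\psi(U)\le N^d\sH+\frac{N^d}m\ln2 .
\]
Since $1/m\le C\var_N^2$, we conclude that
\begin{equation}\label{eq:lines}
  \sum_{\text{lines}}\E_\mu\big[1+\psi(V)\big]\le CN^d\big(\sH+\var_N^2\big).
\end{equation}

\subsection{Step 4. Conclusion}

Take expectations in~\eqref{eq:line}, sum over the lines, and insert the result
into~\eqref{eq:B-xi}. By~\eqref{eq:alpha}, the squared differences contribute at
most $\cD(h)$. The other terms are bounded by~\eqref{eq:line2}
and~\eqref{eq:lines}. Thus
\[
  \E_\mu B-\cD(h)\le CN^d\,\sR\,\big(\sH+\var_N^2\big).
\]
Together with~\eqref{eq:yau} and~\eqref{eq:B-W}, this is {\bf (H4)}.
Proposition~\ref{prop:consistency} and Theorem~\ref{thm:zrp} are proved. \qed

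\appendix

\section{Necessity of the two corrections}

This appendix justifies Remark~\ref{rem:compare}. It plays no role in the proof
of Theorem~\ref{thm:zrp}.

\begin{proposition}[The relative entropy can increase]\label{prop:false}
Suppose that $g$ is not linear. There are smooth positive profiles $f_0$ and
$\tilde f_0$ such that, for $\mu^N_0:=\vartheta^N_{\tilde f_0}$ and all small
$t>0$,
\[
  \liminf_{N\to\infty}H^N\big(\mu^N_t|\vartheta^N_{f_t}\big)
  >\lim_{N\to\infty}H^N\big(\mu^N_0|\vartheta^N_{f_0}\big).
\]
\end{proposition}

\begin{proof}
Let $P(\theta):=\ln Z(e^\theta)$, so that $n_{e^\theta}$ has mean $P'(\theta)$
and variance $P''(\theta)$. Under this law,
$e^\theta=\operatorname{Cov}(g(k),k)\le LP''(\theta)$. Hence
$\ln P''(\theta)-\theta$ is bounded below on $\R$. If it were concave, it would
be constant. As $P$ and $P'$ vanish at $-\infty$, we would get
$Z(\lambda)=e^{c\lambda}$, and $g$ would be linear. So $(\ln P'')''>0$ on some
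open interval $J$.

Choose a coordinate $u_i$ with $\mathtt A_{ii}>0$, a smooth non-constant periodic
function $\theta_0(u_i)$, and $b>0$, such that $\theta_0$ and $\theta_0+b$ take
values in $J$. Let $f_t=P'(\theta_t)$ and $\tilde f_t=P'(\tilde\theta_t)$ be the
smooth solutions of~\eqref{eq:pde}, depending on $u_i$ only, with initial data
$P'(\theta_0)$ and $P'(\theta_0+b)$. By convergence of Riemann sums,
\[
  H^N\big(\vartheta^N_{\tilde f_t}|\vartheta^N_{f_t}\big)\longrightarrow
  \mathcal H(t):=\int_{\T^d}\big[\tilde f_t(\tilde\theta_t-\theta_t)
  -P(\tilde\theta_t)+P(\theta_t)\big].
\]
The function $\Phi:=N^{-d}\ln(\vartheta^N_{\tilde f_t}/\vartheta^N_{f_t})$ is
affine, with $[\Phi]_{\Lip}$ bounded in $N$. By~\eqref{eq:entropy-ineq}, and
by~\eqref{eq:main-W} applied to $\tilde f$,
\[
  H^N\big(\mu^N_t|\vartheta^N_{f_t}\big)\ge\E_{\mu^N_t}\Phi
  =H^N\big(\vartheta^N_{\tilde f_t}|\vartheta^N_{f_t}\big)+\cO(\var_N).
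\]
It therefore suffices to show that $\mathcal H'(0)>0$. We have
\[
  \mathcal H'=\int_{\T^d}\big[(\tilde\theta-\theta)\,\partial_t\tilde f
  -(\tilde f-f)\,\partial_t\theta\big].
\]
At $t=0$ the first term vanishes by conservation of mass, since
$\tilde\theta_0-\theta_0=b$. In the second,
$\partial_t\theta=\mathtt A_{ii}\,\partial_i^2(e^\theta)/P''(\theta)$.
Integrating by parts,
\[
  \mathcal H'(0)=\mathtt A_{ii}\int_{\T^d}Q'(\theta_0)\,e^{\theta_0}
  (\partial_i\theta_0)^2,\qquad
  Q(\theta):=\int_0^b\frac{P''(\theta+s)}{P''(\theta)}\dd s .
\]
Since $(\ln P'')'$ is strictly increasing on $J$, we have $Q'(\theta_0)>0$
everywhere, and $\mathcal H'(0)>0$.
\end{proof}

\begin{proposition}[A second moment gives no rate]\label{prop:moment}
Let $g(k)=k$, let $p$ be symmetric, and take $f_0(u)=2+\cos(2\pi u_1)$ and
$\mu^N_0=\vartheta^N_{f_0}$. Then for $N\ge3$,
\[
  \big\|\mu^N_1-\vartheta^N_{f_1}\big\|_{\Lip^*}\ge c\sum_{|z_1|\ge N}p(z)z_1^2 .
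\]
For suitable $p$ with finite second moment, the right-hand side tends to zero as
slowly as we wish.
\end{proposition}

\begin{proof}
Set $\omega:=2\pi^2\sum_zp(z)z_1^2$ and
$\omega_N:=N^2\sum_zp(z)(1-\cos(2\pi z_1/N))$. Here $\sigma$ is the identity, so
$f_t=2+e^{-\omega t}\cos(2\pi u_1)$. The function
$\Phi:=N^{-d}\sum_x\eta_x\cos(2\pi x_1/N)$ satisfies $[\Phi]_{\Lip}\le1$ and
$\cL_N\Phi=-\omega_N\Phi$. The distance is thus at least
$\frac12(e^{-\omega_N}-e^{-\omega})\ge\frac12e^{-\omega}(\omega-\omega_N)$.
Finally, $1-\cos y\le\min\{y^2/2,\,2\}$ gives
$\omega-\omega_N\ge\sum_{|z_1|\ge N}p(z)z_1^2$.
\end{proof}

\begin{thebibliography}{EFHPS20}

\bibitem[BG99]{BG99}
S.~G. Bobkov and F.~G\"otze.
Exponential integrability and transportation cost related to logarithmic Sobolev
inequalities.
{\em J. Funct. Anal.}, 163:1--28, 1999.

\bibitem[CP89]{CP89}
T.~Cacoullos and V.~Papathanasiou.
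Characterizations of distributions by variance bounds.
{\em Statist. Probab. Lett.}, 7:351--356, 1989.

\bibitem[EFHPS20]{EFHPS}
P.~El Kettani, T.~Funaki, D.~Hilhorst, H.~Park, and S.~Sethuraman.
Mean curvature interface limit from Glauber+Zero-range interacting particles.
arXiv:2004.05276, 2020.

\bibitem[GJS15]{GJS}
P.~Gon\c{c}alves, M.~Jara, and M.~Simon.
Second order Boltzmann-Gibbs principle for polynomial functions and applications.
arXiv:1507.06076, 2015.

\bibitem[GPV88]{GPV88}
M.~Z. Guo, G.~C. Papanicolaou, and S.~R.~S. Varadhan.
Nonlinear diffusion limit for a system with nearest neighbor interactions.
{\em Comm. Math. Phys.}, 118:31--59, 1988.

\bibitem[JM18]{JM18}
M.~Jara and O.~Menezes.
Non-equilibrium fluctuations of interacting particle systems.
arXiv:1810.09526, 2018.

\bibitem[KL99]{KL99}
C.~Kipnis and C.~Landim.
{\em Scaling limits of interacting particle systems}.
Springer, 1999.

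\bibitem[Lig85]{Lig85}
T.~M. Liggett.
{\em Interacting particle systems}.
Springer, 1985.

\bibitem[LS26]{LS26}
C.~Landim and S.~Sethuraman.
Non-equilibrium fluctuations of gradient exclusion processes in dimension
$d\le3$.
arXiv:2609.37897, 2026.

\bibitem[LSU68]{LSU68}
O.~A. Lady\v{z}enskaja, V.~A. Solonnikov, and N.~N. Ural'ceva.
{\em Linear and quasi-linear equations of parabolic type}.
Amer. Math. Soc., 1968.

\bibitem[LSV96]{LSV96}
C.~Landim, S.~Sethuraman, and S.~R.~S. Varadhan.
Spectral gap for zero-range dynamics.
{\em Ann. Probab.}, 24:1871--1902, 1996.

\bibitem[Mar86]{Mar86}
K.~Marton.
A simple proof of the blowing-up lemma.
{\em IEEE Trans. Inform. Theory}, 32:445--446, 1986.

\bibitem[MM22]{MM22}
A.~Menegaki and C.~Mouhot.
A consistence-stability approach to hydrodynamic limit of interacting particle
systems on lattices.
{\em S\'eminaire Laurent Schwartz, EDP et applications} (2021--2022),
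Expos\'e VII. arXiv:2212.00079.

\bibitem[MMM24]{MMM24}
D.~Marahrens, A.~Menegaki, and C.~Mouhot.
A consistency-stability approach to scaling limits of zero-range processes.
arXiv:2412.16714, 2024.

\bibitem[Rez91]{Rez91}
F.~Rezakhanlou.
Hydrodynamic limit for attractive particle systems on $\mathbf Z^d$.
{\em Comm. Math. Phys.}, 140:417--448, 1991.

\bibitem[Set26]{Set26}
S.~Sethuraman.
Notes on hydrodynamic limits and related topics.
arXiv:2608.20252, 2026.

\bibitem[Yau91]{Yau91}
H.-T. Yau.
Relative entropy and hydrodynamics of Ginzburg-Landau models.
{\em Lett. Math. Phys.}, 22:63--80, 1991.

\end{thebibliography}

\end{document}
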